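\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{open}{Open Problem}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\sav}{sav}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Correlation Clustering Is Hard to Approximate Within 1.095}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limits of approximation for correlation clustering on complete
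graphs. The best polynomial-time ratio has recently fallen from $2.06$ to
$1.3865+\eps$. The best hardness factor is $24/23\approx 1.043$, under randomized
reductions.

We give a deterministic reduction from Unique Games that rules out every ratio
below
\[
\alpha^*=\frac32\Big(1-\frac1\pi\arcsin\frac34\Big)=1.0950\ldots,
\]
even on graphs of bounded degree. Together with the recently announced proof of
the Unique Games Conjecture, this is an NP-hardness result. The reduction uses no
constraint gadgets. It views clustering a line graph as orienting a hypergraph,
and bounds all orientations by a noise stability inequality for three negatively
correlated strings.

The same view shows, unconditionally, that distributed algorithms with $o(\log n)$
rounds cannot beat $4/3$.
\end{abstract}

\section{Introduction}

In correlation clustering, every pair of $n$ objects is marked as similar or
dissimilar. We write the input as a graph $G=(V,E)$ whose edges are the similar
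pairs. A clustering is a partition of $V$. Its cost is the number of edges that it
separates plus the number of non-edges that it keeps together, and $\opt(G)$ is the
minimum cost.

This paper is about the ratios that efficient algorithms \emph{cannot} reach.

\subsection*{Background on Correlation Clustering}

Bansal, Blum and Chawla \cite{BBC} gave the first constant approximation. The
\textsc{Pivot} algorithm \cite{ACN} has ratio $3$, and rounding the metric LP gives
$2.06$ \cite{CMSY}. Stronger relaxations led to $1.994+\eps$ \cite{CLN},
$1.73+\eps$ \cite{CLLN} and $1.485+\eps$ \cite{CCLLNV}. The current record is
$1.3865+\eps$, by Garc\'ia-Soriano and Schohn \cite{GS}. The last two results
round the \emph{cluster LP}, whose integrality gap is at least $4/3$ \cite{CCLLNV}.

Restricted models have followed. Behnezhad, Charikar, Cohen-Addad, Ghafari and Ma
\cite{BCCGM} improved \textsc{Pivot} by local moves and maintained a
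$2.997$-approximation under label updates. A general transformation of static
algorithms into dynamic ones came later \cite{S2D}.

\subsection*{The Approximation Threshold}

Neither $3$ nor $2$ turned out to be a real barrier, in the static or the dynamic
setting. The question behind this line of work is where the real one lies.

\begin{open}\label{open}
What is the best ratio for correlation clustering that is achievable in polynomial
time?
\end{open}

Little is known on the negative side. The problem is APX-hard \cite{CGW}. Cao,
Cohen-Addad, Lee, Li, Newman and Vogl \cite{CCLLNV} proved hardness $24/23-\eps$
under randomized reductions. Adriaens and Tatti \cite{AT} obtained
$2137/2136-\eps$ under deterministic ones. We know of no larger factor, even
assuming the Unique Games Conjecture (UGC). For general weighted graphs the UGC
excludes every constant ratio. Those reductions, however, leave most pairs
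unconstrained, which a complete instance cannot do.

\subsection*{Our Contribution}

Throughout the paper, let
\[
\sigma:=\frac1\pi\arcsin\frac34=0.2699\ldots,\qquad
\alpha^*:=\frac{1-\sigma}{2/3}=1.0950\ldots
\]

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{theorem}[\textbf{Hardness}]\label{thm:main}
Assume the UGC. For every constant $\alpha<\alpha^*$, it is NP-hard to approximate
correlation clustering within $\alpha$, even if the maximum degree of $G$ is at
most a constant depending on $\alpha$.
\end{theorem}
\end{minipage}}
\medskip

A proof of the UGC, by a deterministic reduction from 3SAT, was released in
September 2026 \cite{UGT}. Given that result, Theorem~\ref{thm:main} needs no
assumption. We use the UGC only as a black box.

Theorem~\ref{thm:main} more than doubles the excess over $1$ that is known to be
unavoidable. It also applies to dynamic algorithms with any polynomial update time
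(Corollary~\ref{cor:dynamic}). It does not settle Open Problem~\ref{open}: the
answer now lies between $1.095$ and $1.3865$.

For local algorithms we get a larger bound, with no complexity assumption.

\begin{theorem}[\textbf{Distributed}]\label{thm:local}
For every $\eps>0$, a randomized LOCAL algorithm that communicates along the edges
of $G$ and has expected approximation ratio $4/3-\eps$ needs $\Omega_\eps(\log n)$
rounds, for infinitely many $n$. This holds even on graphs of bounded degree.
\end{theorem}

Thus $4/3$ is an obstacle not only for the cluster LP, but for every rule that
decides the cluster of a vertex from a neighborhood of bounded radius.

\section{Our Techniques}

This section is informal, and the proofs do not depend on it.

We start from the integrality gap instance of \cite{CCLLNV}, which is a line graph.
Let $H$ be a $D$-regular graph. The $D$ edges at a point of $H$ form a clique in
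the line graph. If we assign each edge of $H$ to one of its endpoints, we get a
clustering of the line graph into cliques. A point that receives an $\ell$ fraction
of its edges keeps about an $\ell^2$ fraction of the pairs in its clique. So the
goal is to maximize the average of $\ell^2$.

If $H$ is bipartite, this average can be $1/2$. If $H$ is pseudorandom, the best is
about $1/3$, attained by ordering the points. The ratio of the costs is
$(1-\frac13)/(1-\frac12)=\frac43$.

\paragraph{Problem 1: Bipartiteness Is Easy to Detect.}
A local algorithm cannot tell these two cases apart, and this gives
Theorem~\ref{thm:local}. A semidefinite program can, even when $H$ is only nearly
bipartite. Adding enough noise to hide the bipartition destroys most of the gap.

\paragraph{Fixing Problem 1: Three Points per Edge.}
We take $H$ to be a $3$-uniform hypergraph, and plant a set of points that meets
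almost every hyperedge exactly once. The average of $\ell^2$ can then be $1/3$. A
semidefinite program now sees three unit vectors at $120^\circ$ on each hyperedge,
instead of two antipodal ones. Suppose that we project these vectors on a Gaussian
direction, and give each hyperedge to its highest point. The average of $\ell^2$ is
then $\sigma<1/3$. This loss persists as the noise tends to zero. We show that it
cannot be avoided.

\paragraph{Problem 2: Loads Are Not Boolean.}
An assignment of hyperedges is not a labeling of the points, and the loads $\ell$
can have any distribution on $[0,1]$. Moreover, a cluster can mix hyperedges from
many different points.

\paragraph{Fixing Problem 2: Bounding All Level Sets.}
When two points share few hyperedges, we show that mixed clusters gain almost
nothing. Next, the total load of a set $U$ of points is at most the number of
hyperedges that meet $U$. We apply this to every level set $\{\ell>t\}$. It then
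suffices to bound how many hyperedges a set of each density can meet. This step
loses nothing, because the extremal sets for different densities are parallel
halfspaces, and hence are nested.

\paragraph{The Final Analysis.}
It remains to show that, among sets of a given measure with no influential
coordinate, halfspaces are the most likely to contain one of three negatively
correlated strings. Borell's theorem \cite{Borell} treats two Gaussian vectors.
Isaksson and Mossel \cite{IM} and Neeman \cite{Neeman} treat several with
nonnegative correlations. We use the Hessian computation of \cite{MN,Neeman} (see
also \cite{Ledoux}), whose sign reverses when all correlations are negative. We
apply it on the discrete cube, one coordinate at a time, following De, Mossel and
Neeman \cite{DMN}. The composition with Unique Games follows \cite{KKMO}. These
methods are known. What is new is the reduction that makes them apply to
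correlation clustering on complete graphs.

\section{The Reduction}\label{sec:reduction}

The reduction is given below as Algorithm~1. We first describe its three
ingredients.

\paragraph{Hypergraphs.}
A $k$-uniform hypergraph $H=(P,F)$ has a set $P$ of \emph{points} and a nonempty
multiset $F$ of \emph{hyperedges}, each made of $k$ distinct points. It is
\emph{$D$-regular} if every point is in $D$ hyperedges. It is then
\emph{$\eta$-thin}, for $\eta\le 1$, if every two distinct points share at most
$\eta D$ hyperedges. The \emph{line graph} $L(H)$ has one vertex for each member of
$F$, and two vertices are adjacent if their hyperedges intersect.

\paragraph{Unique games.}
A unique game is a bipartite multigraph on sides $A,B$, with a permutation $\pi_e$
of $[R]$ on each edge $e$. A labeling $\lambda:A\cup B\to[R]$ satisfies
$e=(v,w)\in A\times B$ if $\lambda(v)=\pi_e(\lambda(w))$. The value of the game is
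the largest fraction of edges that a labeling satisfies. The UGC \cite{Khot} says
that for every $\zeta>0$ there is an $R$ for which it is NP-hard to distinguish
value at least $1-\zeta$ from value at most $\zeta$. We need a standard
normalization.

\begin{observation}\label{obs:regular}
In the UGC, we may assume that the game is regular, with degree depending only on
$\zeta$.
\end{observation}

\begin{proof}
Start from a game with parameter $\zeta/3$. Replace each vertex $v$ by copies
$(v,e)$, one for each incident edge $e$. On these copies, place an explicit
$d$-regular expander (with loops and parallel edges allowed) whose nontrivial
normalized eigenvalues have absolute value at most $\zeta/3$. Here $d$ depends only
on $\zeta$. For each edge $e=(v,w)$, join the $d$ expander neighbors of $(v,e)$ to
the $d$ expander neighbors of $(w,e)$, with constraint $\pi_e$. The new game is
$d^2$-regular, and its value is at least the old one.

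Conversely, fix a labeling of the copies. Let $h_v\in\mathbb R^R$ be the
distribution of labels over all copies of $v$. Let $h_{v,e}$ be the distribution
over the expander neighbors of $(v,e)$. Applying the eigenvalue bound to the
indicator of each label gives $\E_{e\ni v}\|h_{v,e}-h_v\|_2^2\le(\zeta/3)^2$. All
these vectors have norm at most $1$. So the satisfied fraction is
\[
\E_e\langle h_{v,e},\pi_e h_{w,e}\rangle\le\E_e\langle h_v,\pi_e h_w\rangle+2\zeta/3 .
\]
The expectation on the right is the expected value of a random labeling of the old
game. Hence the value grows by at most $2\zeta/3$.
\end{proof}

\paragraph{The test distribution.}
We always equip $\{0,1\}^R$ with the product measure in which each bit is $1$ with
probability $1/3$. A \emph{$\theta$-noisy copy} of a string keeps each bit
independently with probability $\theta$, and otherwise resamples it from this
measure. To draw a triple from $\mathcal D_\theta$, first draw
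$b_1,b_2,b_3\in\{0,1\}^R$ as follows: independently in each coordinate, a uniformly
random one of the three strings has a $1$, and the other two have a $0$. Then
output independent $\theta$-noisy copies of $b_1,b_2,b_3$.

For $a\in[3]^R$, let $\bit(a)\in\{0,1\}^R$ indicate the coordinates with $a_r=1$.
For a permutation $\pi$, let $(y\circ\pi)_r=y_{\pi(r)}$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm 1:} The reduction from a regular unique game.

\smallskip\hrule\smallskip
\textbf{Parameters:} a rational $\theta\in(0,1)$ and an integer $K\ge3$.
\begin{enumerate}
\item Let $P=B\times[3]^R\times[K]$.
\item Define a random hyperedge $\{p_1,p_2,p_3\}$ as follows.
\begin{enumerate}
\item Pick $v\in A$ uniformly. Pick three independent uniform edges $e_i=(v,w_i)$
at $v$.
\item Draw $(y_1,y_2,y_3)$ from $\mathcal D_{\theta^3}$.
\item Independently for each $i$, pick $a_i\in[3]^R$ uniformly subject to
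$\bit(a_i)=y_i\circ\pi_{e_i}$.
\item Pick distinct $j_1,j_2,j_3\in[K]$ uniformly, and let $p_i=(w_i,a_i,j_i)$.
\end{enumerate}
\item Let $F$ list the outcomes, with multiplicities proportional to their
probabilities.
\item Let $H=(P,F)$, and return $G=L(H)$.
\end{enumerate}
\end{minipage}}
\medskip

Each part of a point $(w,a,j)$ has its own purpose:
\begin{itemize}
\item $w$ names a vertex of the game, and $\bit(a)$ is a position in its long code.
\item Using $a$ in place of $\bit(a)$ turns the biased measure into the uniform
one, which makes $H$ regular.
\item The index $j$ makes $H$ thin.
\end{itemize}

\begin{observation}\label{obs:valid}
Fix $\theta$, $K$, $R$ and the degree of the game. Then Algorithm~1 runs in
deterministic polynomial time. The hypergraph $H$ is $3$-uniform, $D$-regular for a
constant $D$, and $\frac{2}{K-1}$-thin. In particular, $G$ has maximum degree less
than $3D$.
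\end{observation}

\begin{proof}
Given $v$, all probabilities in Step 2 have a constant common denominator. So we
can list a constant number of hyperedges for each $v$. The three points are
distinct because the $j_i$ are.

Since the game is regular, $w_i$ is uniform in $B$. Given $e_i$, the string
$y_i\circ\pi_{e_i}$ has the product distribution, so $a_i$ is uniform. Thus each
$p_i$ is uniform in $P$, and $H$ is regular. Its degree $3|F|/|P|$ is constant
because $|A|=|B|$.

Finally, condition on $p_i=p$. Each of the other two indices is uniform over $K-1$
values. So a fixed point $p'\ne p$ is in the hyperedge with probability at most
$2/(K-1)$.
\end{proof}

\section{Analysis of the Reduction}

For a $D$-regular hypergraph $H=(P,F)$, put $Q=|P|D^2/2$. In this section we prove
the following gap.

\begin{theorem}\label{thm:gap}
For every $\eps\in(0,1)$ there are $\theta$, $K$ and $\zeta>0$ such that, on every
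regular unique game, the output $G$ of Algorithm~1 satisfies the following.
\begin{enumerate}
\item If the game has value at least $1-\zeta$, then $\opt(G)\le(\frac23+\eps)Q$.
\item If the game has value at most $\zeta$, then $\opt(G)\ge(1-\sigma-3\eps)Q$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:gap} and
Observations~\ref{obs:regular} and~\ref{obs:valid}, by taking $\eps$ small enough.

Section~\ref{sec:background} collects background. Section~\ref{sec:orient} passes
from clusterings to orientations, and then to sets of points.
Section~\ref{sec:test} analyzes the test distribution, and Section~\ref{sec:wrap}
puts the pieces together.

\subsection{Background on Noise and Gaussians}\label{sec:background}

For $f:\{0,1\}^R\to\mathbb R$, let $T_\theta f(x)$ be the mean of $f$ on a
$\theta$-noisy copy of $x$. Let $\mathcal L_rf$ be $f$ minus its average over
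coordinate $r$. These operators commute, and
$T_\theta T_{\theta'}=T_{\theta\theta'}$. With $\theta$ fixed, the
\emph{noisy influence} of coordinate $r$ is
\[
I_r(f)=\|\mathcal L_rT_\theta f\|_2^2 .
\]
It is a convex function of $f$. If $f$ takes values in $[0,1]$, then $I_r(f)\le1$,
and the Fourier expansion of $f$ gives
\begin{equation}\label{eq:total}
\sum_r I_r(f)=\sum_{S\subseteq[R]}|S|\,\theta^{2|S|}\hat f(S)^2
\le\Lambda:=\frac1{1-\theta^2}.
\end{equation}
We use two classical results.

\begin{fact}[Hypercontractivity, {\cite[Chapter 10]{OD}}]\label{fact:hyper}
If $q>2$ and $\theta\le(q-1)^{-1/2}(1/3)^{1/2-1/q}$, then
$\|T_\theta f\|_q\le\|f\|_2$ for all $R$ and $f$. In particular, for each
$\theta<1$ this inequality holds for some $q\in(2,3]$.
\end{fact}

\begin{fact}[Slepian's inequality \cite{Slepian}]\label{fact:slepian}
Let $Z,Z'$ be centered Gaussian vectors with unit variances, and suppose that
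$\E Z_iZ_j\le\E Z'_iZ'_j$ for all $i,j$. Then for every $z$,
$\Pr[Z_i\le z_i\ \forall i]\le\Pr[Z'_i\le z_i\ \forall i]$.
\end{fact}

We write $\Phi$ and $\varphi$ for the standard normal distribution function and
density. For $\rho\in[-\frac12,0]$ and $u\in[0,1]^3$, let
\[
J_\rho(u_1,u_2,u_3)=\Pr\big[Z_i\le\Phi^{-1}(u_i)\text{ for }i=1,2,3\big],
\]
where $Z_1,Z_2,Z_3$ are jointly Gaussian and standard, with pairwise correlation
$\rho$. This function is $1$-Lipschitz in each argument. By
Fact~\ref{fact:slepian},
\begin{equation}\label{eq:slepian}
J_{-1/2}(u)\le J_\rho(u)\le u_1u_2u_3 .
\end{equation}
Finally, let $\Gamma(\mu)=1-J_{-1/2}(1-\mu,1-\mu,1-\mu)$. This is the probability
that a half-line of measure $\mu$ contains at least one of three standard Gaussians
that sum to zero.

\subsection{Clusterings Are No Better than Orientations}\label{sec:orient}

In this subsection, $k\in\{2,3\}$, and $H=(P,F)$ is $k$-uniform, $D$-regular and
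$\eta$-thin. Note that $|F|=|P|D/k$ and $\eta D\ge1$.

\begin{definition}
An \emph{orientation} assigns each hyperedge to one of its points. The \emph{load}
$\ell(p)\in[0,1]$ of a point $p$ is the number of hyperedges assigned to $p$,
divided by $D$. We let $\val(H)$ be the maximum of $\E_{p\in P}[\ell(p)^2]$ over
all orientations.
\end{definition}

\begin{lemma}\label{lem:line}
$(1-\val(H)-20\sqrt\eta)\,Q\le\opt(L(H))\le(1-\val(H))\,Q$.
\end{lemma}

\begin{proof}
Let $E$ be the edge set of $L(H)$. Clearly $|E|\le|P|\binom D2$. By
inclusion--exclusion, each hyperedge meets at least
$kD-\binom k2\eta D-1\ge kD(1-2\eta)$ others. Hence $|E|\ge(1-2\eta)Q$.

For the upper bound, take an optimal orientation, in which $p$ receives $m_p$
hyperedges. Make the hyperedges assigned to each point a cluster. These clusters
are cliques, so the cost is
\[
|E|-\sum_p\binom{m_p}2\le Q-\frac{|P|D}2-\frac12\sum_pm_p^2+\frac{|F|}2
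\le(1-\val(H))\,Q .
\]

We turn to the lower bound. For a cluster $S\subseteq F$ that spans $e(S)$ edges of
$L(H)$, let $\sav(S)=2e(S)-\binom{|S|}2$. The cost of a clustering is
$|E|-\sum_S\sav(S)$. Fix an optimal clustering. Each of its clusters has
$\sav(S)\ge0$, since otherwise splitting it into singletons would be better. As
$2e(S)\le3(D-1)|S|$, this forces $|S|\le6D$.

Fix a cluster $S$, and let $n_p$ count its hyperedges that contain $p$. Put
$t=6\sqrt\eta D$, and call $p$ \emph{heavy} if $n_p>t$. There are at most
$3|S|/t\le3/\sqrt\eta$ heavy points. Assign each hyperedge of $S$ to one of its
heavy points if it has any, and to any of its points otherwise. Let $m_p(S)$ be the
number assigned to $p$.

A heavy point $p$ loses a hyperedge only to another heavy point. By thinness,
\[
n_p-m_p(S)\le(3/\sqrt\eta)\,\eta D=t/2,
\]
and so $n_p^2\le m_p(S)^2+tn_p$. The last inequality is trivial if $p$ is not
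heavy. Now use $2e(S)\le\sum_pn_p(n_p-1)$, $\sum_pn_p=k|S|$ and
$|S|^2\ge\sum_pm_p(S)^2$. We get
\[
\sav(S)\le\sum_pn_p^2-\frac{|S|^2}2\le\frac12\sum_pm_p(S)^2+kt|S| .
\]
The assignments for all clusters together form one orientation, in which $p$
receives $\sum_Sm_p(S)$ hyperedges. Therefore
\[
\sum_S\sav(S)\le\frac12\sum_p\Big(\sum_Sm_p(S)\Big)^2+kt|F|
\le(\val(H)+12\sqrt\eta)\,Q .
\]
Subtracting this from $|E|\ge(1-2\eta)Q$ proves the lemma.
\end{proof}

For $U\subseteq P$, let $\mu(U)=|U|/|P|$, and let $\hit(U)$ be the fraction of
hyperedges that meet $U$. These two quantities control $\val(H)$ from both sides.
We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:levels}
\leavevmode
\begin{enumerate}
\item Every nonempty $U\subseteq P$ satisfies
$\val(H)\ge\hit(U)^2/(k^2\mu(U))$.
\item Let $W$ be a random variable with values in $[0,1]$. Suppose that
\[
\hit(U)/k\le t\,\mu(U)+\E(W-t)_++\eps
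\qquad\text{for all }U\subseteq P\text{ and }t\in[0,1].
\]
Then $\val(H)\le\E W^2+2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every orientation satisfies
\[
\E_p[\ell(p)\one_U(p)]\le\frac{\hit(U)|F|}{|P|D}=\frac{\hit(U)}k .
\]
Equality holds if every hyperedge that meets $U$ is assigned to a point of $U$.
Cauchy--Schwarz then gives the first part.

For the second part, fix an orientation and $t\in[0,1]$, and let
$U=\{p:\ell(p)>t\}$. Then
\[
\E_p(\ell(p)-t)_+\le\hit(U)/k-t\mu(U)\le\E(W-t)_++\eps .
\]
Integrate over $t$, using $x^2=2\int_0^1(x-t)_+\,dt$ for $x\in[0,1]$.
\end{proof}

The next claim provides the variable $W$ that we need. It is the source of the
constant $\sigma$.

\begin{claim}\label{clm:sigma}
There is a random variable $W\in[0,1]$ with $\E W^2=\sigma$ such that
\[
\Gamma(\mu)/3\le t\mu+\E(W-t)_+\qquad\text{for all }\mu,t\in[0,1].
\]
\end{claim}

\begin{proof}
Let $Z,Y,Y'$ be independent standard Gaussians. The variables
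\[
Z_1=Z,\qquad Z_2=-\tfrac12Z+\tfrac{\sqrt3}2Y,\qquad Z_3=-\tfrac12Z-\tfrac{\sqrt3}2Y
\]
are standard and have pairwise correlation $-1/2$. The first is strictly the
largest exactly when $|Y|<\sqrt3Z$. Define
\[
W=\Pr[Z_1\text{ is the largest}\mid Z]=\big(2\Phi(\sqrt3Z)-1\big)_+ .
\]
Let $s=\Phi^{-1}(1-\mu)$. The $Z_i$ are exchangeable and ties have probability
zero, so
\[
\Gamma(\mu)=\Pr[\max_iZ_i>s]=3\E[W\one_{Z>s}]\le3t\mu+3\E(W-t)_+ .
\]
The function $2\Phi(\sqrt3z)-1$ is odd. Hence
\[
\E W^2=\frac12\E\big(2\Phi(\sqrt3Z)-1\big)^2
=\frac12\E\big[\sgn(\sqrt3Z-Y)\,\sgn(\sqrt3Z-Y')\big].
\]
The two Gaussians in the last expression have correlation $3/4$. By Sheppard's
formula, the product of their signs has mean $\frac2\pi\arcsin\frac34$. So
$\E W^2=\sigma$.
\end{proof}

\subsection{Sets of Low Influence Hit No More than Halfspaces}\label{sec:test}

The main result of this subsection is the following lemma.

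\begin{lemma}\label{lem:test}
For all $\theta,\eps\in(0,1)$ there is a $\tau>0$, independent of $R$, with the
following property. If $f:\{0,1\}^R\to[0,1]$ has $I_r(f)\le\tau$ for all $r$, then
\[
1-\E_{(y_1,y_2,y_3)\sim\mathcal D_{\theta^3}}\prod_{i=1}^3\big(1-f(y_i)\big)
\le\Gamma(\E f)+\eps .
\]
\end{lemma}

We first show that $J_\rho$ is convex on average along $\rho$-correlated steps.

\begin{claim}\label{clm:hessian}
Let $\rho\in(-\frac12,0]$ and $J=J_\rho$. Then $J$ is smooth on $(0,1)^3$. At every
point of this cube, and for every $c\in\mathbb R^3$,
\[
\sum_i c_i^2\,\partial_{ii}J+\rho\sum_{i\ne j}c_ic_j\,\partial_{ij}J\ge0 .
\]
\end{claim}

\begin{proof}
Since $\rho>-1/2$, the vector $(Z_1,Z_2,Z_3)$ is nondegenerate, and so $J$ is
smooth. Write $z_i=\Phi^{-1}(u_i)$ and $\varphi_i=\varphi(z_i)$, so that
$\partial/\partial z_i=\varphi_i\,\partial/\partial u_i$.

Let $\{i,j,l\}=\{1,2,3\}$. The pair $(Z_j-\rho Z_i,\ Z_l-\rho Z_i)$ is independent
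of $Z_i$. If $\Psi$ is its joint distribution function, then
\[
\partial_iJ=\Pr[Z_j\le z_j,\ Z_l\le z_l\mid Z_i=z_i]
=\Psi(z_j-\rho z_i,\ z_l-\rho z_i).
\]
This is nondecreasing in $z_j$, so $\partial_{ij}J\ge0$ for $i\ne j$. Also, its
derivative in $z_i$ equals $-\rho$ times the sum of its derivatives in $z_j$ and
$z_l$. That is,
\[
\varphi_i\,\partial_{ii}J=-\rho\sum_{j\ne i}\varphi_j\,\partial_{ij}J .
\]
Substitute this identity, and write $c_i=\varphi_i\xi_i$. The expression in the
claim becomes
\[
-\rho\sum_{i<j}\varphi_i\varphi_j\,(\partial_{ij}J)\,(\xi_i-\xi_j)^2\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $\delta=\eps/7$, $\rho=-\theta^2/2$ and $J=J_\rho$. Define
\[
g=\delta+(1-2\delta)\,T_{\theta^2}(1-f).
\]
Then $g$ takes values in $[\delta,1-\delta]$, and it differs from
$T_{\theta^2}(1-f)$ by at most $\delta$ everywhere.

Draw $(x_1,x_2,x_3)$ from $\mathcal D_\theta$. Independent $\theta^2$-noisy copies
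of these strings have distribution $\mathcal D_{\theta^3}$. Together with
\eqref{eq:slepian}, this gives
\begin{equation}\label{eq:first}
\E\prod_i(1-f(y_i))\ge\E\prod_ig(x_i)-3\delta
\ge\E J\big(g(x_1),g(x_2),g(x_3)\big)-3\delta .
\end{equation}

We now reveal the coordinates one at a time. Let $\mathcal F_r$ be generated by the
first $r$ coordinates of all three strings. Define $M^r\in[\delta,1-\delta]^3$ by
$M^r_i=\E[g(x_i)\mid\mathcal F_r]$, and let $\Delta^r=M^r-M^{r-1}$. Different
coordinates are independent, so $M_i^r$ depends only on the first $r$ bits of
$x_i$.

Let $\chi(b)=(3b-1)/\sqrt2$, which has mean $0$ and variance $1$. Every mean-zero
function of one bit is a multiple of $\chi$. Thus
\[
\Delta^r_i=c^r_i\,\chi(x_{i,r}),\qquad
\text{where $c_i^r$ is $\mathcal F_{r-1}$-measurable.}
\]
Before the noise is applied, the three values of $\chi$ in a coordinate sum to
zero, so they have pairwise correlation $-1/2$. After the noise, the correlation is
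$\rho$. Hence
\[
\E[(\Delta_i^r)^2\mid\mathcal F_{r-1}]=(c_i^r)^2,\qquad
\E[\Delta_i^r\Delta_j^r\mid\mathcal F_{r-1}]=\rho\,c_i^rc_j^r\quad(i\ne j).
\]

Expand $J(M^r)$ around $M^{r-1}$ and condition on $\mathcal F_{r-1}$. The linear
term has mean zero. The quadratic term has nonnegative mean, by
Claim~\ref{clm:hessian}. The third derivatives of $J$ are bounded on
$[\delta,1-\delta]^3$, so the remainder is at most $C\sum_i|\Delta_i^r|^3$ in
absolute value, where $C$ depends only on $\theta$ and $\delta$. Summing over $r$,
\begin{equation}\label{eq:second}
\E J\big(g(x_1),g(x_2),g(x_3)\big)\ge J(\E g,\E g,\E g)
-C\sum_{i,r}\E|\Delta_i^r|^3 .
\end{equation}

It remains to bound the error. Take $q\in(2,3]$ from Fact~\ref{fact:hyper}. We have
$|\Delta_i^r|\le1$ and
\[
\Delta^r_i=\E[\mathcal L_rg(x_i)\mid\mathcal F_r],\qquad
\mathcal L_rg=-(1-2\delta)\,T_\theta\mathcal L_rT_\theta f .
\]
By Jensen's inequality and Fact~\ref{fact:hyper},
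\[
\E|\Delta_i^r|^3\le\E|\Delta_i^r|^q\le\|\mathcal L_rg\|_q^q
\le I_r(f)^{q/2}\le\tau^{q/2-1}I_r(f).
\]
By \eqref{eq:total}, the error in \eqref{eq:second} is at most
$3C\Lambda\tau^{q/2-1}$. We choose $\tau$ so that this is at most $\delta$.

Finally, $|\E g-(1-\E f)|\le\delta$. So the Lipschitz property and
\eqref{eq:slepian} give $J(\E g,\E g,\E g)\ge1-\Gamma(\E f)-3\delta$. Combining
this with \eqref{eq:first} and \eqref{eq:second},
\[
\E\prod_i(1-f(y_i))\ge1-\Gamma(\E f)-7\delta .\qedhere
\]
\end{proof}

\subsection{Algorithm 1 Has Gap $\alpha^*$}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We fix the parameters in the following order.
\begin{itemize}
\item Choose a rational $\theta\in(0,1)$ with $\theta^3\ge1-\eps/2$.
\item Take $\tau$ from Lemma~\ref{lem:test} and $\Lambda$ from \eqref{eq:total}.
\item Let $\zeta=\min\{\eps/6,\ \eps\tau^2/(4\Lambda)\}$.
\item Choose $K$ so that $3/K\le\eps$ and $20\sqrt{2/(K-1)}\le\eps$.
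\end{itemize}
None of them depends on $R$. By Observation~\ref{obs:valid}, the lemmas of
Section~\ref{sec:orient} apply to $H$ with $k=3$ and $20\sqrt\eta\le\eps$.

\paragraph{Part 1.}
Let $\lambda$ satisfy at least a $1-\zeta$ fraction of the edges, and put
\[
U=\{(w,a,j):a_{\lambda(w)}=1\}.
\]
Then $\mu(U)=1/3$. Consider a random hyperedge. With probability at least
$1-3\zeta$, the edges $e_1,e_2,e_3$ are all satisfied. In that case, $p_i\in U$
exactly when $y_i$ has a $1$ in coordinate $\lambda(v)$. One of the three strings
has a $1$ there before the noise, and it keeps this bit with probability at least
$\theta^3$. So $\hit(U)\ge1-\eps$.

By Lemma~\ref{lem:levels}, $\val(H)\ge(1-\eps)^2/3\ge\frac13-\eps$. By
Lemma~\ref{lem:line}, $\opt(G)\le(\frac23+\eps)Q$.

\paragraph{Part 2.}
Suppose that the game has value at most $\zeta$, and fix any $U\subseteq P$. For
$w\in B$ and $y\in\{0,1\}^R$, let $f_w(y)$ be the fraction of the points $(w,a,j)$
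with $\bit(a)=y$ that lie in $U$. For $v\in A$, average over the edges at $v$ to
define
\[
f_v(y)=\E_{e=(v,w)}f_w(y\circ\pi_e).
\]
Since $p_1$ is uniform in $P$, we have $\E_v\E f_v=\mu(U)$.

If $j_1,j_2,j_3$ were drawn independently, the distribution in Step~2 would change
by at most $3/K\le\eps$ in total variation. Given $v,y_1,y_2,y_3$, the three points
would then be independent, and $p_i$ would lie in $U$ with probability $f_v(y_i)$.
Therefore
\begin{equation}\label{eq:hit}
\hit(U)\le\E_v\Big[1-\E\prod_i(1-f_v(y_i))\Big]+\eps .
\end{equation}

Call $v\in A$ \emph{influential} if $I_r(f_v)>\tau$ for some $r$, and give it such
an $r$ as its label. By convexity,
\[
\E_{e=(v,w)}I_{\pi_e^{-1}(r)}(f_w)\ge I_r(f_v)>\tau .
\]
Influences are at most $1$. So at least a $\tau/2$ fraction of the edges $e=(v,w)$
at $v$ have $I_{\pi_e^{-1}(r)}(f_w)\ge\tau/2$.

Give each $w\in B$ a uniformly random label from $\{s:I_s(f_w)\ge\tau/2\}$, if this
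set is nonempty. By \eqref{eq:total}, it has at most $2\Lambda/\tau$ elements.
Label all other vertices arbitrarily. If a $\beta$ fraction of $A$ is influential,
this labeling satisfies at least a $\beta\tau^2/(4\Lambda)$ fraction of the edges
in expectation. By the choice of $\zeta$, we get $\beta\le\eps$.

In \eqref{eq:hit}, apply Lemma~\ref{lem:test} to each $v$ that is not influential,
and bound the other terms by $1$. Then apply Claim~\ref{clm:sigma}. For every
$t\in[0,1]$, this gives
\[
\frac{\hit(U)}3\le\frac{\E_v\Gamma(\E f_v)+3\eps}3
\le t\,\mu(U)+\E(W-t)_++\eps .
\]
Since $U$ was arbitrary, Lemma~\ref{lem:levels} gives $\val(H)\le\sigma+2\eps$. By
Lemma~\ref{lem:line}, $\opt(G)\ge(1-\sigma-3\eps)Q$.
\end{proof}

\section{Lower Bounds in the Dynamic and Distributed Models}

We begin with the fully dynamic model of \cite{BCCGM}, where an update flips the
label of one pair.

\begin{corollary}\label{cor:dynamic}
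Assume the UGC and $\mathrm{NP}\ne\mathrm{RP}$, and let $\alpha<\alpha^*$. Then no
algorithm with polynomial expected preprocessing and update time maintains an
expected $\alpha$-approximation. This holds even against an oblivious adversary
that only inserts edges.
\end{corollary}

\begin{proof}
Take $\eps$ so small that $(1+\eps)\alpha(\frac23+\eps)<1-\sigma-3\eps$. Insert the
edges of the graph $G$ from Theorem~\ref{thm:gap}, and accept if the final
clustering costs less than $(1-\sigma-3\eps)Q$. In case 2 of the theorem, this
never happens. In case 1, it happens with probability at least $\eps/(1+\eps)$, by
Markov's inequality. Stopping the run after a large enough polynomial number of
steps loses at most half of this probability. Hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

We now turn to the LOCAL model. The vertices of $G$ have distinct identifiers and
know $n$. In each round they send unbounded messages to their neighbors. At the
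end, each vertex outputs the name of its cluster. We combine
Section~\ref{sec:orient}, for $k=2$, with the familiar argument that regular graphs
of high girth look alike locally \cite{Linial}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By \cite{LPS}, for infinitely many $D$ there are arbitrarily large $D$-regular
graphs $H_0$ with girth $\Omega_D(\log|H_0|)$ and least adjacency eigenvalue at
least $-2\sqrt D$. Fix such a $D$ with $42/\sqrt D<\eps$.

Let $H$ consist of two disjoint copies of $H_0$, and let $H'$ be the bipartite
double cover of $H_0$. Both are $D$-regular and $(1/D)$-thin. They have the same
number of points, and their girth is at least that of $H_0$.

\paragraph{The two optima differ.}
Assigning every edge of $H'$ to its left endpoint gives $\val(H')\ge1/2$. So
$\opt(L(H'))\le Q/2$, by Lemma~\ref{lem:line}.

Now let $U$ be a set of points of $H$ with density $\mu$. Write the indicator of
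its complement as the constant $1-\mu$ plus a function of mean zero and variance at
most $1/4$. By the eigenvalue bound, at least a $(1-\mu)^2-1/(2\sqrt D)$ fraction
of the edges miss $U$. Hence, for $t\in[0,1]$,
\[
\frac{\hit(U)}2-t\mu\le(1-t)\mu-\frac{\mu^2}2+\frac1{4\sqrt D}
\le\frac{(1-t)^2}2+\frac1{4\sqrt D}.
\]
This is the hypothesis of Lemma~\ref{lem:levels} with $W$ uniform on $[0,1]$. So
$\val(H)\le\frac13+\frac1{2\sqrt D}$, and Lemma~\ref{lem:line} gives
$\opt(L(H))\ge(\frac23-\frac{21}{\sqrt D})Q$.

\paragraph{A local algorithm cannot see the difference.}
Run a $T$-round algorithm on $L(H)$ and on $L(H')$, with a uniformly random
assignment of the identifiers $1,\dots,n$ and uniformly random port numbers.
Clean up its output in two steps. First split each cluster into its connected
components. Then split each component with more than $4D$ vertices into singletons.
The first step does not increase the cost. Neither does the second: all degrees are
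below $2D$, so such a component has $\sav(S)<0$.

After the cleanup, the cluster of a vertex $u$ is determined by the outputs within
distance $4D$ of $u$. So the number of disagreements at $u$ is determined by the
ball of radius $T+4D+1$ around $u$, with its identifiers, ports and random bits.

Suppose that $T\le c\log n$ for a small enough $c=c(D)>0$, and that $n$ is large.
By the girth bound, every such ball in either graph is isomorphic to a ball in the
line graph of the $D$-regular tree. The cleaned-up output therefore has the same
expected cost on both graphs. On $L(H)$, this cost is at least $\opt(L(H))$. So on
$L(H')$, the expected ratio of the algorithm is at least
\[
\frac{\opt(L(H))}{\opt(L(H'))}\ge\frac43-\frac{42}{\sqrt D}>\frac43-\eps .\qedhere
\]
\end{proof}

\end{document}
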